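# A short proof of uniqueness of the self-similar profile for a kinetic annihilation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagland and Lods proved that the Boltzmann equation for probabilistic ballistic annihilation of hard spheres has a unique self-similar profile when the annihilation probability is below an explicit threshold. We give a short proof of this theorem in every dimension $d\ge2$. It rests on one moment bound, Gaussian mollification and the classical $L^2$ spectral gap of the linearized collision operator. It uses no Sobolev or exponential tail estimates on the profiles, no regularity theory for the nonlinear gain operator and no compactness argument.

**Contents.** 1. Introduction. 2. A posteriori estimates on the profiles. 3. Convergence and uniqueness results. Appendix A. The linearized operator with a small drift.

## 1. Introduction

Probabilistic ballistic annihilation is a model of reacting hard spheres which comes from the physics literature [6, 9, 17]. An encounter between two particles removes both with probability $\alpha\in(0,1)$, and is otherwise an elastic collision. For a spatially homogeneous gas in dimension $d\ge2$, the kinetic equation is
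$$\partial_tf=(1-\alpha)Q(f,f)-\alpha Q^-(f,f).\tag{1.1}$$
Here $Q=Q^+-Q^-$, with
$$Q^+(f,g)(v)=\iint|v-w|f(v')g(w')\,d\sigma\,dw,$$
$$Q^-(f,g)=fL(g),\qquad L(g)(v)=\int|v-w|g(w)\,dw.$$
The measure $d\sigma$ is the uniform probability on $\mathbb S^{d-1}$, and
$$v'=\frac{v+w}2+\frac{|v-w|}2\sigma,\qquad w'=\frac{v+w}2-\frac{|v-w|}2\sigma .$$
We write $\langle v\rangle=(1+|v|^2)^{1/2}$, and $L^1_s$ is the space with norm $\|f\|_s=\int|f|\langle v\rangle^s\,dv$.

### 1.1. Self-similar solutions

Equation (1.1) loses mass and energy, so the role of equilibria is taken by solutions of the form $\lambda_1(t)\psi(\lambda_2(t)v)$. We normalize the profile $\psi$ by
$$\int\psi\,dv=1,\qquad\int v\,\psi\,dv=0,\qquad\int|v|^2\psi\,dv=\frac d2 .\tag{1.2}$$
It then solves
$$\mathbf A_\psi\,\psi+\mathbf B_\psi\,v\cdot\nabla\psi=(1-\alpha)Q(\psi,\psi)-\alpha Q^-(\psi,\psi),\tag{1.3}$$
where
$$\mathbf A_\psi=-\frac\alpha2\int(d+2-2|v|^2)\,Q^-(\psi,\psi)\,dv,\qquad \mathbf B_\psi=-\frac\alpha{2d}\int(d-2|v|^2)\,Q^-(\psi,\psi)\,dv .$$

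Let $\mathscr E_\alpha$ be the set of nonnegative $\psi\in L^1_3$ which satisfy (1.2) and solve (1.3) in the sense of distributions. The condition $\psi\in L^1_3$ is no restriction. Indeed, (1.2) and Jensen's inequality give $L(\psi)(v)\ge|v|$, so the coefficients of (1.3) are finite only if $\psi\in L^1_3$. Existence is due to Bagland and Lods.

**Theorem 1.1** ([3], as stated in [4, Theorem 1.1]). *There is an explicit $\underline\alpha_1\in(0,1)$ such that $\mathscr E_\alpha\neq\emptyset$ for $0<\alpha<\underline\alpha_1$.*

Our purpose is to give a simpler proof of the uniqueness theorem, which is the main result of [4]. Let
$$M(v)=\pi^{-d/2}e^{-|v|^2}.$$

**Theorem 1.2.** *Let $d\ge2$. There is an explicit $\alpha^\sharp\in(0,\underline\alpha_1)$ such that, for $0<\alpha<\alpha^\sharp$, the set $\mathscr E_\alpha$ has exactly one element $\psi_\alpha$. Moreover, $\|\psi_\alpha-M\|_5\le C\alpha$ with an explicit constant $C$.*

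**Remark 1.3.** As in [4], "explicit" means computable by following the inequalities of the proof. We do not try to optimize $\alpha^\sharp$. The profiles are not assumed to be radial, square integrable or of finite entropy. Theorem 1.1 serves only to pass from "at most one" to "exactly one".

### 1.2. Strategy of proof and organization of the paper

Like [4], we treat (1.3) as a perturbation of $Q(M,M)=0$. This scheme was introduced for granular gases by Mischler and Mouhot [13]; see also [2]. It meets two obstacles. Every profile must be shown to be close to $M$ in a strong norm, and the drift $v\cdot\nabla\psi$ loses a derivative.

In [4] both are overcome by regularity theory. One proves weighted Sobolev estimates of high order and exponential tail bounds, first for profiles and then for differences of profiles. These are combined with a compactness argument and with Mouhot's spectral theory in exponentially weighted $L^1$ spaces [15]. We know of no other proof. The later study of the long-time behavior [1] quotes uniqueness from [4]. The smoothness and tail bounds of [4] are of independent interest, and we neither use nor reprove them.

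Our proof has three steps.

1. Let $\psi^\varepsilon$ be the convolution of a profile with a Gaussian of width $\varepsilon$. Since $|v-w|$ is Lipschitz, this convolution commutes with $Q$ up to an error $O(\varepsilon)$ in $L^1$, however rough $\psi$ is. The $H$-theorem then shows that $\psi^\varepsilon$ is close to $M$ when $\varepsilon$ is small and $\alpha$ is much smaller.

2. A linear estimate which includes the drift shows that $x(\varepsilon)=\|\psi^\varepsilon-M\|_5$ satisfies $x\le C(x^2+\alpha+\varepsilon)$ *at every scale* $\varepsilon\le1$. By continuity in $\varepsilon$, smallness at one scale propagates down to $\varepsilon=0$. Hence $\|\psi-M\|_5\le C\alpha$.

3. It follows that $\mathbf B_\psi\ge c\alpha$, while the other terms of (1.3) are $O(\alpha)$. The equation itself therefore bounds $v\cdot\nabla\psi$, the only derivative that we need. The same linear estimate, applied to the difference of two profiles, gives uniqueness.

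The points we believe to be new are the continuation in the mollification scale and the use of the lower bound on $\mathbf B_\psi$ in place of regularity estimates. A quadratic inequality for the distance from $\psi$ itself to $M$ appears in [2, 4], where compactness is what places $\psi$ on its lower branch.

The remaining tools have well-known sources. Exact commutation with Gaussian convolution is classical for Maxwell molecules [7], and its two-particle form is used in [16]. Gaussian regularization is applied to measure solutions for hard potentials in [12]. Entropy production is used to quantify the elastic limit in [13]. The identification of Maxwellians by infinitesimal rotations of $v-w$ goes back to Boltzmann; see [10, 16] for quantitative versions. Our linear estimate is a stationary variant of the splitting method of Mouhot [15] and Gualdani, Mischler and Mouhot [11]. Related estimates with a drift, in exponentially weighted spaces, are found in [1, 13].

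Section 2 contains the moment bound and the equation for $\psi^\varepsilon$. Section 3 carries out the three steps. The linear estimate is proved in Appendix A. Apart from textbook identities for $Q$, the only outside result in the uniqueness proof is the $L^2$ spectral gap, in the explicit form of Baranger and Mouhot [5].

### 1.3. Notations and elementary facts

The letters $C,c$ denote explicit positive constants depending only on $d$. "For small $\alpha$" means for $\alpha$ below such a constant. We always assume $\alpha\le1/2$, and set
$$\kappa=\frac\alpha{1-\alpha}\in[\alpha,2\alpha],\qquad Tf=\operatorname{div}(vf),$$
$$a_f=\int Q^-(f,f)\,dv,\qquad b_f=\int\Big(\frac{|v|^2}d-\frac12\Big)Q^-(f,f)\,dv,\qquad N(f)=Q^-(f,f)-a_ff .$$
Then $\mathbf B_\psi=\alpha b_\psi$ and $\mathbf A_\psi=\alpha(d\,b_\psi-a_\psi)$, so (1.3) reads
$$Q(\psi,\psi)=\kappa\,b_\psi T\psi+\kappa N(\psi).\tag{1.4}$$

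On $\mathbb R^{2d}$ we write
$$u=v-w,\qquad E=\langle v\rangle^2+\langle w\rangle^2,\qquad \Pi F(v,w)=\int F(v',w')\,d\sigma .$$
The operator $\Pi$ averages over the group of orthogonal maps of $\mathbb R^{2d}$ which fix $v+w$ and rotate $u$. It is therefore self-adjoint. It commutes with multiplication by functions of $|u|$ and $E$, and with convolution by radial functions on $\mathbb R^{2d}$. We have
$$Q(f,f)=\int(\Pi-I)\big(|u|\,f\otimes f\big)\,dw,\tag{1.5}$$
and the weak form is
$$\int Q(f,f)\phi\,dv=\frac12\iiint|u|f(v)f(w)\big[\phi(v')+\phi(w')-\phi(v)-\phi(w)\big]\,d\sigma\,dv\,dw.\tag{1.6}$$
Both $|u|$ and $\langle v'\rangle$ are at most $\langle v\rangle\langle w\rangle$. Hence
$$\|Q^\pm(f,g)\|_s\le\|f\|_{s+1}\|g\|_{s+1}\qquad(s\ge0).\tag{1.7}$$

Finally, we need an averaged Povzner inequality (compare [8]):
$$\int\big(\langle v'\rangle^s+\langle w'\rangle^s\big)\,d\sigma\le\tfrac34E^{s/2}\qquad(s=4,6).\tag{1.8}$$
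To check it, note that $\langle v'\rangle^2$ and $\langle w'\rangle^2$ equal $E/2\pm p\cdot\sigma$, where $p=|u|(v+w)/2$ and $|p|\le E/2$. For $s=4$ the integral is $E^2/2+2|p|^2/d\le\frac34E^2$. The case $s=6$ follows because $\langle v'\rangle^2,\langle w'\rangle^2\le E$.

## 2. A posteriori estimates on the profiles

### 2.1. A uniform moment estimate

**Lemma 2.1.** *For small $\alpha$, every $\psi\in\mathscr E_\alpha$ satisfies $\|\psi\|_7\le C$. Consequently $a_\psi+|b_\psi|+\|N(\psi)\|_4\le C$.*

*Proof.* Suppose that $\psi\in L^1_{s+1}$, and let $\phi\in C^1$ satisfy $\phi=O(\langle v\rangle^s)$ and $0\le v\cdot\nabla\phi\le6\phi$. By (1.7) and a cutoff at infinity, we may test (1.4) with $\phi$. From (1.2) we have $L(\psi)\ge|v|$ and $a_\psi+|b_\psi|\le C\|\psi\|_3$. This gives
$$\kappa\int|v|\phi\,\psi\le\int Q(\psi,\psi)\phi+C\kappa\|\psi\|_3\int\phi\,\psi.\tag{2.1}$$

*First step: the moment is finite.* We truncate in the spirit of [14]. For $\delta>0$, let
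$$\theta(x)=\frac{x^2}{(1+\delta x)^2},\qquad\phi(v)=|v|^2\theta(|v|^2).$$
The function $\theta$ is bounded and increasing, with $(x\theta)'\le3\theta$ and $\theta(2x)\le4\theta(x)$. In particular (2.1) applies with $s=2$. If $y=|w|^2\le x=|v|^2$, conservation of energy gives
$$\phi(v')+\phi(w')\le(x+y)\theta(x+y)\le\phi(v)+12\,y\,\theta(x).$$
Moreover, $|u|\theta(x)\le2\sqrt x\,\theta(x)\le2(1+\phi(v))$. By (1.6) and symmetry in $(v,w)$, we get $\int Q(\psi,\psi)\phi\le12d\int(1+\phi)\psi$. Thus (2.1) yields
$$\int|v|\phi\,\psi\le\Lambda\int(1+\phi)\psi,$$
where $\Lambda$ depends on $\alpha$ and $\psi$ but not on $\delta$. Since $\Lambda\phi\le\frac12|v|\phi+\Lambda(2\Lambda)^6$, the left side is bounded uniformly in $\delta$. Letting $\delta\to0$ shows that $\psi\in L^1_7$.

*Second step: the bound is uniform.* We may now take $\phi=\langle v\rangle^6$. From (1.6), (1.8) and $L(\psi)\ge\langle v\rangle-1$,
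$$\int Q(\psi,\psi)\phi\le-\tfrac14\|\psi\|_7+\tfrac14\|\psi\|_6+\tfrac94\|\psi\|_5\|\psi\|_3 .$$
Put $X=\|\psi\|_7$. As $\|\psi\|_2=1+d/2$, Hölder's inequality gives $\|\psi\|_s\le CX^{(s-2)/5}$ for $2\le s\le7$. Dropping the left side of (2.1), we obtain
$$X\le CX^{4/5}+C\kappa X.$$
Hence $X\le C$ for small $\alpha$. The other bounds follow from (1.7). ∎

### 2.2. The equation for the mollified profile

Set
$$G_\varepsilon(v)=\varepsilon^{-d}M(v/\varepsilon),\qquad\psi^\varepsilon=G_\varepsilon*\psi .$$
We use freely the inequality $\|f*g\|_s\le2^{s/2}\|f\|_s\|g\|_s$.

**Lemma 2.2.** *For small $\alpha$, every $\psi\in\mathscr E_\alpha$ and every $\varepsilon\in(0,1]$,*
$$\|Q(\psi^\varepsilon,\psi^\varepsilon)-\kappa b_\psi T\psi^\varepsilon\|_4\le C(\alpha+\varepsilon),\qquad\|T\psi^\varepsilon\|_4\le C/\varepsilon.\tag{2.2}$$

*Proof.* Let $F=\psi\otimes\psi$ and $\Gamma=G_\varepsilon\otimes G_\varepsilon$. The function $\Gamma$ is radial on $\mathbb R^{2d}$, so convolution with it commutes with $\Pi$. By (1.5),
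$$Q(\psi^\varepsilon,\psi^\varepsilon)-G_\varepsilon*Q(\psi,\psi)=\int(\Pi-I)H\,dw,\qquad H=|u|\,(\Gamma*F)-\Gamma*(|u|F).$$
The triangle inequality gives $|H|\le(|u|\Gamma)*F$. The weight $E^2\ge\langle v\rangle^4$ commutes with $\Pi$, and $\iint|u|\Gamma E^2\le C\varepsilon$. Therefore
$$\|Q(\psi^\varepsilon,\psi^\varepsilon)-G_\varepsilon*Q(\psi,\psi)\|_4\le2\iint|H|E^2\le C\varepsilon\|\psi\|_4^2\le C\varepsilon .$$

Next, $v\psi^\varepsilon=G_\varepsilon*(v\psi)+(vG_\varepsilon)*\psi$, so that $T\psi^\varepsilon=G_\varepsilon*T\psi+(TG_\varepsilon)*\psi$. Convolving (1.4) with $G_\varepsilon$ gives
$$G_\varepsilon*Q(\psi,\psi)-\kappa b_\psi T\psi^\varepsilon=\kappa\,G_\varepsilon*N(\psi)-\kappa b_\psi\,(TG_\varepsilon)*\psi .$$
The functions $TG_\varepsilon=\varepsilon^{-d}(TM)(\cdot/\varepsilon)$ are bounded in $L^1_4$. By Lemma 2.1, the right side is thus $O(\alpha)$ in $L^1_4$. This proves the first estimate. The second follows from $\|T\psi^\varepsilon\|_4\le d\|\psi^\varepsilon\|_4+\|\nabla G_\varepsilon*\psi\|_5$. ∎

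## 3. Convergence and uniqueness results

### 3.1. Boltzmann limit at a fixed scale

**Proposition 3.1.** *For small $\alpha$, every $\psi\in\mathscr E_\alpha$ and every $\varepsilon\in(0,1]$,*
$$\|\psi^\varepsilon-M\|_5\le C\big(\varepsilon+\alpha^{1/8}\varepsilon^{-2d-7}\big).\tag{3.1}$$

*Proof.* Put
$$\delta=\alpha^{1/2},\qquad\eta=\alpha^{1/8},\qquad f=(1-\delta)\psi^\delta+\delta M .$$
Then $f$ is a centered probability density with $\|f\|_5\le C$. Its covariance matrix $\Sigma$ has trace $d/2+O(\alpha)$.

*First step: the entropy production is small.* By (2.2),
$$\|Q(\psi^\delta,\psi^\delta)\|_4\le C(\alpha+\delta+\alpha/\delta)\le C\delta.$$
Since $\|f-\psi^\delta\|_5\le C\delta$, (1.7) gives $\|Q(f,f)\|_4\le C\delta$. Also $\delta M\le f\le\delta^{-d}$, so $|\log f|\le C\delta^{-1/2}\langle v\rangle^2$.

Write $F=f(v)f(w)$ and $F'=f(v')f(w')$. Boltzmann's entropy identity gives
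$$\iiint|u|\frac{(F-F')^2}{F+F'}\le\iiint|u|(F-F')\log\frac F{F'}=-4\int Q(f,f)\log f\le C\delta^{1/2}=C\eta^2.\tag{3.2}$$

*Second step: an approximate Gaussian integration by parts.* Let $\phi:\mathbb R^d\to\mathbb C$ be smooth, with $[\phi]:=|\phi(0)|+\sup|\nabla\phi|<\infty$. Define the vector field
$$\Phi(v,w)=(u\cdot w)\nabla\phi(v)-\big(w\cdot\nabla\phi(v)\big)u+(d-1)\phi(v)\,u .$$
With derivatives in $u$ taken at fixed $v+w$, its components are
$$\Phi_j=2\sum_{i=1}^d\big(u_i\partial_{u_j}-u_j\partial_{u_i}\big)\big(w_i\phi(v)\big).$$
A derivative along a rotation field has mean zero on each sphere, so $\Pi\Phi=0$. Since $\Pi$ is self-adjoint, $\iint F\Phi=\iiint(F-F')\Phi$. Now $|\Phi|\le C[\phi]\,|u|E^{1/2}$, so the Cauchy–Schwarz inequality and (3.2) give
$$\Big|\iint F\Phi\Big|\le C[\phi]\,\eta\,\Big(2\iint|u|EF\Big)^{1/2}\le C[\phi]\,\eta .$$
After integration in $w$, this reads
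$$\Big|\int f\,\big[(d-1)\,v\phi-\big((\operatorname{tr}\Sigma)I-\Sigma\big)\nabla\phi\big]\,dv\Big|\le C[\phi]\,\eta .$$
The choices $\phi=v_i$ show that $|d\,\Sigma-(\operatorname{tr}\Sigma)I|\le C\eta$. Hence $|\Sigma-\frac12I|\le C\eta$. Substituting this back and dividing by $d-1$, we obtain an approximate form of Stein's identity:
$$\Big|\int f\,\big(v\phi-\tfrac12\nabla\phi\big)\,dv\Big|\le C[\phi]\,\eta.\tag{3.3}$$

*Third step: conclusion.* Let $\hat f(\xi)=\int e^{-i\xi\cdot v}f\,dv$ and $J(\xi)=\nabla\hat f(\xi)+\frac12\xi\hat f(\xi)$. Taking $\phi=e^{-i\xi\cdot v}$ in (3.3) gives $|J(\xi)|\le C\eta\langle\xi\rangle$. Since $\hat M(\xi)=e^{-|\xi|^2/4}$,
$$|\hat f(\xi)-\hat M(\xi)|=\Big|\int_0^1e^{-(1-t^2)|\xi|^2/4}\,\xi\cdot J(t\xi)\,dt\Big|\le C\eta\langle\xi\rangle^2 .$$
We also have $|\hat f-\hat\psi|\le2\delta+\delta^2|\xi|^2/4$. Thus $|\hat\psi-\hat M|\le C\eta\langle\xi\rangle^2$, and Fourier inversion gives
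$$\sup|G_\varepsilon*(\psi-M)|\le C\eta\,\varepsilon^{-d-2}.$$
We use this bound on $\{|v|\le1/\varepsilon\}$, and the bound $\|G_\varepsilon*(\psi-M)\|_6\le C$ on the complement. The result is
$$\|G_\varepsilon*(\psi-M)\|_5\le C\eta\,\varepsilon^{-2d-7}+C\varepsilon .$$
Finally, $G_\varepsilon*M=G_{\sqrt{1+\varepsilon^2}}$ is within $C\varepsilon$ of $M$ in $L^1_5$. ∎

### 3.2. Quantitative convergence of the profiles

We now remove the mollification. Set
$$\mathscr Lg=Q(g,M)+Q(M,g),\qquad\mu(g)=\Big|\int(1,v,|v|^2)\,g\,dv\Big| .$$
The following estimate is proved in Appendix A. The drift is part of the operator, so no derivative is lost.

**Theorem 3.2.** *There is an explicit $\beta_0>0$ such that, whenever $|\beta|\le\beta_0$, $g\in L^1_5$ and $Tg\in L^1_4$,*
$$\|g\|_5\le C\big(\|\mathscr Lg-\beta Tg\|_4+\mu(g)\big).$$

By Lemma 2.1, for small $\alpha$ we may take $\beta=\kappa b_\psi$ for any $\psi\in\mathscr E_\alpha$.

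**Proposition 3.3.** *For small $\alpha$, every $\psi\in\mathscr E_\alpha$ satisfies $\|\psi-M\|_5\le C\alpha$.*

*Proof.* Let $\beta=\kappa b_\psi$, $g=\psi^\varepsilon-M$ and $x(\varepsilon)=\|g\|_5$. The function $x$ is continuous on $(0,1]$ and tends to $\|\psi-M\|_5$ as $\varepsilon\to0$. We have $Tg\in L^1_4$ and $\mu(g)=d\varepsilon^2/2$. Since $Q(M,M)=0$,
$$\mathscr Lg-\beta Tg=\big[Q(\psi^\varepsilon,\psi^\varepsilon)-\beta T\psi^\varepsilon\big]-Q(g,g)+\beta TM .$$
Theorem 3.2, (2.2) and (1.7) give
$$x(\varepsilon)\le C_1\big(x(\varepsilon)^2+\alpha+\varepsilon\big)\qquad(0<\varepsilon\le1).\tag{3.4}$$
We take $C_1\ge1$ and at least as large as the constant in (3.1). Set
$$\varepsilon_0=\frac1{10\,C_1^2},\qquad\text{and assume}\qquad\alpha\le\varepsilon_0^{16(d+4)} .$$
Then (3.1) gives $x(\varepsilon_0)\le2C_1\varepsilon_0=1/(5C_1)$.

On $(0,\varepsilon_0]$, the function $x$ cannot take the value $1/(2C_1)$, because (3.4) would then imply $1/(4C_1)\le2C_1\varepsilon_0=1/(5C_1)$. By continuity, $x<1/(2C_1)$ on this whole interval. Hence (3.4) yields $x(\varepsilon)\le2C_1(\alpha+\varepsilon)$ there. Let $\varepsilon\to0$. ∎

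### 3.3. Uniqueness

By (1.7) and Lemma 2.1, for small $\alpha$ and $f_1,f_2\in\mathscr E_\alpha\cup\{M\}$,
$$|b_{f_1}-b_{f_2}|+\|N(f_1)-N(f_2)\|_4+\|Q(f_1,f_1)-Q(f_2,f_2)\|_4\le C\|f_1-f_2\|_5.\tag{3.5}$$

**Lemma 3.4.** *For small $\alpha$, every $\psi\in\mathscr E_\alpha$ satisfies $T\psi\in L^1_4$ and $\|T\psi\|_4\le C$.*

*Proof.* Under the law $M\otimes M$, the vectors $v+w$ and $u$ are independent standard Gaussians. In particular $\mathbb E|u|^3=(d+1)\mathbb E|u|$. Symmetrizing in $(v,w)$, we find
$$b_M=\mathbb E\Big[|u|\Big(\frac{|v+w|^2+|u|^2}{4d}-\frac12\Big)\Big]=\frac{\mathbb E|u|}{4d}>0 .$$
For small $\alpha$, Proposition 3.3 and (3.5) give $b_\psi\ge b_M/2$ and $\|Q(\psi,\psi)\|_4\le C\alpha\le C\kappa$. The claim follows on writing (1.4) as
$$T\psi=b_\psi^{-1}\big(\kappa^{-1}Q(\psi,\psi)-N(\psi)\big).\qquad∎$$

*Proof of Theorem 1.2.* Let $\alpha$ be small, let $\psi,\tilde\psi\in\mathscr E_\alpha$, and put $g=\psi-\tilde\psi$. Then $g\in L^1_5$, $Tg\in L^1_4$ and $\mu(g)=0$. Subtracting the two equations (1.4) gives
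$$\mathscr Lg-\kappa b_\psi Tg=Q(g,M-\psi)+Q(M-\tilde\psi,g)+\kappa(b_\psi-b_{\tilde\psi})T\tilde\psi+\kappa\big(N(\psi)-N(\tilde\psi)\big).$$
Each term on the right has $L^1_4$ norm at most $C\alpha\|g\|_5$. For the first two this follows from (1.7) and Proposition 3.3, and for the last two from (3.5) and Lemma 3.4. Theorem 3.2 now gives
$$\|g\|_5\le C_2\,\alpha\,\|g\|_5$$
with an explicit $C_2$. Thus $g=0$ if $\alpha<1/C_2$.

We take for $\alpha^\sharp$ the minimum of $1/C_2$, $\underline\alpha_1/2$ and the finitely many explicit thresholds imposed above. Existence is Theorem 1.1, and the bound on $\psi_\alpha-M$ is Proposition 3.3. ∎

## Appendix A. The linearized operator with a small drift

This appendix proves Theorem 3.2. Let $\nu=L(M)$. This function is smooth, even and convex, so $\nu\ge\nu(0)>0$. Also $|v|\le\nu(v)\le|v|+\nu(0)$. Hence
$$c\langle v\rangle\le\nu(v)\le C\langle v\rangle .$$
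We set $\mathcal H=L^2(\nu M^{-1}dv)$. The embeddings $\mathcal H\subset L^2(M^{-1})\subset L^1_6$ are continuous.

The existence of a spectral gap for $\mathscr L$ in $L^2(M^{-1})$ is classical. Baranger and Mouhot bound it below by an explicit multiple of the gap for the constant collision kernel, whose spectrum is known in closed form.

**Theorem A.1** ([5, Theorem 1.1]). *Let $d\ge2$, and let $\mathbf P$ be the orthogonal projection of $L^2(M^{-1})$ onto the span of $M,v_1M,\dots,v_dM,|v|^2M$. There is an explicit $\lambda>0$ such that*
$$-\int h\,\mathscr Lh\;M^{-1}dv\ge\lambda\|h-\mathbf Ph\|^2_{L^2(M^{-1})}\qquad(h\in\mathcal H).$$

Since $\mu(\mathscr Lh)=0$, the first factor $h$ on the left may be replaced by $h-\mathbf Ph$. Moreover, $\|\mathbf Ph\|_{L^2(M^{-1})}\le C\mu(h)$. The Cauchy–Schwarz inequality therefore gives
$$\|h\|_5\le C\big(\|\mathscr Lh\|_{L^2(M^{-1})}+\mu(h)\big)\qquad(h\in\mathcal H).\tag{A.1}$$

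### A.1. Carleman representation and splitting

We have $\mathscr Lg(v)=\int k(v,w)g(w)\,dw-\nu(v)g(v)$, with the classical kernel
$$k(v,w)=\frac{2^d}{|\mathbb S^{d-1}|\,|u|}\int_{u^\perp}\frac{M(v+y)}{(|u|^2+|y|^2)^{(d-3)/2}}\,dy-|u|M(v).$$
Let us recall where the first term comes from. After a collision between $w$ and $w+q$, each of the two outgoing velocities $w+x$ has law
$$2^{d-1}|\mathbb S^{d-1}|^{-1}|q|^{2-d}\,\delta_0\big(x\cdot(x-q)\big)\,dx.$$
One integrates this against $|q|M(w+q)\,dq$ and writes $q=x+y$ with $y\perp x$.

The formula shows that $k$ is smooth off the diagonal and that
$$k(v,w)M(w)=k(w,v)M(v).\tag{A.2}$$
Its derivation shows that, for $\phi\ge0$,
$$\int|k(v,w)|\phi(v)\,dv\le\iint|u|M(v)\big[\phi(v')+\phi(w')+\phi(v)\big]\,d\sigma\,dv.\tag{A.3}$$

Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $n\ge1$, put
$$\chi_n(v,w)=\chi(|v|/n)\,\chi(|w|/n)\,\big(1-\chi(2n|u|)\big).$$
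Let $S_n$ and $K_n$ be the operators with kernels $\chi_nk$ and $k_n=(1-\chi_n)k$. Then
$$\mathscr L=S_n+K_n-\nu .$$
The kernel of $S_n$ is an explicit smooth function with compact support. So $S_n$ maps $L^1$ into $C^1$ functions supported in $\{|v|\le2n\}$, with an explicit bound depending on $d$ and $n$.

**Lemma A.2.** *For all $n\ge1$ we have $\|K_nf\|_4\le\frac Cn\|f\|_6$. There is an explicit integer $m$ such that*
$$\|K_mf\|_4\le\tfrac78\|\nu f\|_4,\qquad\|\nu^{-1}K_mf\|_{\mathcal H}\le\tfrac78\|f\|_{\mathcal H}.\tag{A.4}$$

*Proof.* Let $r_n(w)=\int|k_n(v,w)|\langle v\rangle^4dv$. We claim that
$$r_n(w)\le\tfrac34\nu(w)\langle w\rangle^4+C\langle w\rangle^3\qquad\text{and}\qquad r_n(w)\le\frac Cn\langle w\rangle^6.\tag{A.5}$$
The first bound follows from (A.3) and (1.8). For the second, note that
$$(1-\chi_n)\langle v\rangle^4\le\frac{|v|+|w|}n\langle v\rangle^4+C\langle w\rangle^4\,\mathbf 1_{\{|v-w|\le1/n\}},$$
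and apply (A.3) to each term with $w$ fixed. The first contributes at most $C\langle w\rangle^6/n$. The second contributes at most $C\langle w\rangle^4/n$. Indeed, $v'$ and $w'$ are uniformly distributed on a sphere of diameter $|u|$, so each lies within $1/n$ of $w$ with probability at most $C/(n|u|)$. This proves (A.5), and with it the bound on $K_n$.

Using the first bound of (A.5) for large $|w|$ and the second for the remaining $w$, we find an explicit $m$ such that
$$r_m(w)\le\tfrac78\nu(w)\langle w\rangle^4\qquad(w\in\mathbb R^d).$$
This is the first half of (A.4).

The second half is Schur's test. By (A.2) and the symmetry of $\chi_m$,
$$\int|k_m(v,w)|M(w)\langle w\rangle^4dw=M(v)r_m(v).$$
The Cauchy–Schwarz inequality then gives
$$\frac{|K_mf(v)|^2}{\nu(v)M(v)}\le\frac78\langle v\rangle^4\int|k_m(v,w)|\frac{f(w)^2}{M(w)\langle w\rangle^4}\,dw .$$
Integrate in $v$ and use the bound on $r_m$ once more. ∎

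### A.2. Proof of Theorem 3.2

Set $\mathcal D=\nu-K_m+\beta T$ and $R=\mathscr Lg-\beta Tg$, so that
$$\mathcal Dg=S_mg-R.$$

*First step: $\mathcal D$ is coercive.* Let $f\in L^1_5$ with $Tf\in L^1_4$. Then
$$\int\operatorname{sign}(f)\,Tf\,\langle v\rangle^4dv=-\int|f|\;v\cdot\nabla\langle v\rangle^4dv.\tag{A.6}$$
To justify this, use polar coordinates, in which $Tf=r^{1-d}\partial_r(r^df)$. For almost every $\omega\in\mathbb S^{d-1}$, the function $\rho(r)=r^d|f(r\omega)|\langle r\rangle^4$ is locally absolutely continuous, and both $\rho'$ and $\rho/r$ are integrable on $(0,\infty)$. So $\rho$ tends to $0$ at both ends, and $\int_0^\infty\rho'\,dr=0$. Integration in $\omega$ gives (A.6).

Multiply $\mathcal Df$ by $\operatorname{sign}(f)\langle v\rangle^4$ and integrate. By (A.4) and (A.6),
$$\|\mathcal Df\|_4\ge\tfrac18\|\nu f\|_4-4|\beta|\,\|f\|_4\ge c\|f\|_5,\tag{A.7}$$
provided that $|\beta|$ is below an explicit constant.

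*Second step: a comparison function in $\mathcal H$.* By (A.4), the Neumann series for $I-\nu^{-1}K_m$ converges in $\mathcal H$. It provides $h\in\mathcal H$ such that
$$(\nu-K_m)h=S_mg,\qquad\|h\|_{\mathcal H}\le8\|\nu^{-1}S_mg\|_{\mathcal H}\le C\|g\|_0 .$$
Then $\mathscr Lh=S_m(h-g)$, so $\|\mathscr Lh\|_{L^2(M^{-1})}\le C\|g-h\|_0$. Also $\mu(h)\le\mu(g)+C\|g-h\|_2$. Applying (A.1) to $h$, we get
$$\|g\|_5\le\|g-h\|_5+\|h\|_5\le C\big(\|g-h\|_5+\mu(g)\big).\tag{A.8}$$

*Third step: $h$ is close to $g$.* In order to apply (A.7), we replace $h$ by the compactly supported $C^1$ function
$$h_n=h-\nu^{-1}K_nh=\nu^{-1}\big(S_nh+S_m(g-h)\big).$$
By Lemma A.2 and the bounds on $S_n$ and $S_m$,
$$\|h-h_n\|_5\le\frac Cn\|h\|_6\le\frac Cn\|g\|_0,\qquad\|Th_n\|_4\le C(n)\|g\|_0,$$
where $C(n)$ is explicit and depends only on $d$ and $n$. Moreover,
$$\mathcal D(g-h_n)=-R+(\nu-K_m)(h-h_n)-\beta Th_n .$$
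Hence (A.7) and (A.4) give
$$\|g-h\|_5\le\|g-h_n\|_5+\|h-h_n\|_5\le C\|R\|_4+C\Big(\frac1n+C(n)|\beta|\Big)\|g\|_0 .$$
Inserting this in (A.8), we obtain
$$\|g\|_5\le C_3\big(\|R\|_4+\mu(g)\big)+C_3\Big(\frac1n+C(n)|\beta|\Big)\|g\|_5,$$
with $C_3$ independent of $n$ and $\beta$. Choose $n\ge4C_3$. Then choose $\beta_0\le1/(4C_3C(n))$ small enough for (A.7) to hold. The last term is at most $\frac12\|g\|_5$, and the theorem follows. ∎
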